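\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\bA}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pot}{L^2_{\rm pot}}
\newcommand{\sol}{L^2_{\rm sol}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Stochastic homogenization of the Keller--Segel system\\ for large data, up to the effective blow-up time}
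\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove stochastic homogenization of the fully parabolic Keller--Segel system with no smallness condition on the data. The dimension is arbitrary, the domain is Lipschitz, and both diffusivities and the chemotactic sensitivity may be bounded measurable stationary ergodic matrix fields. For data in a scaling-critical class, which contains $L^{d/2}\times W^{1,d}$ when $d\ge2$, the microscopic solutions exist and converge uniformly on each compact subinterval of the lifespan of the effective solution. This range of times is optimal. Moreover, blow-up times need not converge: we construct a smooth periodic medium in which the microscopic solutions are global for every $\ve$, although the effective solution blows up in finite time. In the plane, for isotropic effective coefficients and small $\ve$, we obtain global existence and uniform bounds for every mass below the critical mass of the effective system.
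\end{abstract}

\section{Introduction}

The Keller--Segel system \cite{KS} describes cells that diffuse and climb the gradient of a chemical which they produce. Its solutions may concentrate. In a smooth planar domain, with normalized coefficients, they are global and bounded if the mass is less than $4\pi$ \cite{GZ,NSY}. For larger masses they can be unbounded \cite{HW} and can blow up in finite time \cite{HV}. In dimension $d\ge3$ blow-up occurs at every positive mass \cite{W}. The scaling-critical spaces are $L^{d/2}$, or the corresponding Morrey space, for the density, and $W^{1,d}$ for the chemical \cite{Bi,CP}.

Less is known for nonsmooth problems. Horstmann, Meinlschmidt and Rehberg \cite{HMR} proved local well-posedness in Lipschitz domains of dimension two and three, assuming $W^{1,q}$ elliptic regularity for some $q>d$. Such regularity is not available for general measurable coefficients when $d\ge3$.

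Stochastic homogenization of linear divergence-form equations is classical; see \cite{JKO}. For the Keller--Segel system it was established by Matzavinos and Ptashnyk \cite{MP}, whose theorem is, to our knowledge, still the best available. They take a random scalar cell diffusivity and sensitivity, a non-oscillating chemical diffusivity $D_v\in W^{2,\infty}$, data in $H^1\times H^2$, and $d\le3$. For $d=2,3$ the data must be small. They obtain strong convergence in $L^2$ and weak convergence in $L^2(0,\tau;H^1)$. Their estimates rest on gradient bounds for the semigroup associated with $D_v$, and on smallness to absorb the chemotactic term.

Our main result, Theorem~\ref{main}, removes these restrictions. The data are of any size and of critical regularity, the dimension is arbitrary, and $D_v$ may oscillate as well. If $T^\ve$ and $T^*$ are the lifespans of the microscopic and effective solutions, then almost surely
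\[
\liminf_{\ve\to0}T^\ve\ge T^*,
\]
and the solutions converge uniformly on compact subsets of $(0,T^*)\times\overline Q$. When $T^*<\infty$, no $\ve$-independent bound holds up to $T^*$. One might hope that $T^\ve\to T^*$. Theorem~\ref{counter} disproves this, already for smooth periodic coefficients of the type considered in \cite{MP}. We do not address rates of convergence.

The key estimate pairs the gradient of the chemical with the gradient of the heat kernel. Neither is bounded pointwise, but both satisfy Morrey bounds, by the De Giorgi--Nash theorem and Caccioppoli's inequality. This gives a local theory whose constants do not depend on the microstructure. Measuring a gradient by local space-time averages in a fixed point argument follows Koch and Tataru \cite{KT}; see \cite{AF,AB} for related arguments with rough coefficients. We identify the limit by the H-convergence method of Murat and Tartar \cite{MT}. The long-time argument is of the kind used for perturbations of attractors \cite{Ha}. The counterexample uses winding microstructures, in the spirit of the sign reversal of the Hall coefficient found by Briane and Milton \cite{BM}.

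Section~\ref{s2} sets up the problem and Section~\ref{s3} contains the local theory. Section~\ref{s4} proves the homogenization theorem. Section~\ref{s5} treats infinite time intervals and the planar critical mass, and Section~\ref{s6} gives the counterexample.

\section{Formulation of the problem}\label{s2}

Let $Q\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain and let $\alpha,\gamma>0$. We study
\begin{equation}\label{KS}
\begin{aligned}
u_t&=\nabla\cdot(D_u\nabla u-u\chi\nabla v)&&\text{in }Q,\\
v_t&=\nabla\cdot(D_v\nabla v)-\gamma v+\alpha u&&\text{in }Q,\\
0&=(D_u\nabla u-u\chi\nabla v)\cdot n=D_v\nabla v\cdot n\quad&&\text{on }\partial Q,
\end{aligned}
\end{equation}
with initial data $(u_0,v_0)$. A \emph{medium} is a triple $\ba=(D_u,\chi,D_v)$ of measurable real $d\times d$ matrix fields on $Q$ with
\begin{equation}\label{ell}
D_u\xi\cdot\xi\ge\lambda|\xi|^2,\qquad D_v\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |D_u|,\,|\chi|,\,|D_v|\le\Lambda .
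\end{equation}
No symmetry is required, and $\chi$ has no sign. Unless stated otherwise, constants depend only on $Q,\lambda,\Lambda,\alpha,\gamma$. We write $\|\cdot\|_p$ for the norm of $L^p(Q)$.

Let $(\Omega,\mathcal F,P)$ be a standard probability space with a measurable, measure-preserving, ergodic action $\T(x)$ of $\R^d$. Let $\pot$ be the closure in $L^2(\Omega)^d$ of the stochastic gradients, and let $\sol$ be its orthogonal complement. We use the following facts \cite[Ch.~7]{JKO}. Fields in $\pot$ have mean zero and almost surely curl-free realizations. Fields in $\sol$ have almost surely divergence-free realizations. For $f\in L^2(\Omega)$, almost surely $f(\T(x/\ve)\omega)\wto\E f$ in $L^2_{\rm loc}(\R^d)$.

\begin{assumption}\label{ass}
The triple $\tilde\ba=(\widetilde D_u,\widetilde\chi,\widetilde D_v)$ is measurable on $\overline Q\times\Omega$, satisfies \eqref{ell}, and is uniformly continuous in $x$, uniformly in $\omega$.
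\end{assumption}

The \emph{microscopic problem} is \eqref{KS} in the medium $\ba^\ve(x)=\tilde\ba(x,\T(x/\ve)\omega)$. The slow variable allows a deterministic $D_v(x)$, as in \cite{MP}. No regularity is assumed in the fast variable.

To describe the data, let $K_r(x)=c_d\,r(r^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel. For a finite measure $u_0\ge0$ on $\overline Q$ and $0\le v_0\in L^1(Q)$, put
\[
m(t,x)=1+K_{\sqrt t}*u_0(x),\qquad
\delta(T)=\sup_{0<t\le T,\ x\in Q}\Big\{t\,m(t,x)+\inf_{c\in\R}\int_QK_{\sqrt t}(x-y)|v_0(y)-c|\,dy\Big\}.
\]
We call the data \emph{admissible} if $\delta(T)\to0$ as $T\to0$. Summation over dyadic annuli shows that this holds if $\sup_xr^{2-d}u_0(B_r(x))\to0$ as $r\to0$ and $v_0$ is the restriction of a function of vanishing mean oscillation. In particular, $u_0$ can be any nonnegative function in $L^{\max(1,d/2)}(Q)$, and $v_0$ any nonnegative function in $C(\overline Q)$ or $W^{1,d}(Q)$.

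\begin{definition}\label{defsol}
A pair $(u,v)$ is a \emph{solution} of \eqref{KS} on $(0,T)$ if the following hold.
\begin{enumerate}
\item[(i)] On each compact interval $I\subset(0,T)$, both functions belong to $L^\infty(I\times Q)\cap L^2(I;H^1(Q))\cap H^1(I;H^1(Q)')$. For almost every $t$ and all $\phi\in H^1(Q)$,
\[
\langle u_t,\phi\rangle+\int_Q(D_u\nabla u-u\chi\nabla v)\cdot\nabla\phi=0,\qquad
\langle v_t,\phi\rangle+\int_QD_v\nabla v\cdot\nabla\phi=\int_Q(\alpha u-\gamma v)\phi .
\]
\item[(ii)] For each $\tau<T$, the quotient $u/m$ is bounded on $(0,\tau)\times Q$.
\item[(iii)] As $t\to0$, $u(t)\to u_0$ weakly-$*$ as measures on $\overline Q$, and $v(t)\to v_0$ in $L^1(Q)$.
\end{enumerate}
\end{definition}

For bounded $u_0$, condition (ii) simply says that $u$ is bounded on $(0,\tau)\times Q$.

\section{Existence of solutions and estimates independent of the medium}\label{s3}

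For $y\in Q$ and a function or vector field $F$, write
\[
Z_r(s,y)=(s-r^2,s)\times(Q\cap B_r(y)),\qquad [F]_r(s,y)=\Big(r^{-d}\int_{Z_r(s,y)}|F|^2\Big)^{1/2}.
\]
Let $a$ be $D_u$, $D_v$ or one of their transposes. Let $S(t)$ be the semigroup generated by $\nabla\cdot a\nabla$ with zero flux on $\partial Q$, and $G(t,x,y)$ its kernel. Subscripts $u,v$ indicate the choice of $a$. We use two standard linear results.

\smallskip\noindent\textbf{(G)} The kernel is continuous on $(0,\infty)\times\overline Q\times\overline Q$ and has integral $1$ in each space variable. The kernel for $a^T$ is $G(t,y,x)$. For $0<t\le1$,
\[
0\le G(t,x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}\le C'K_{\sqrt t}(x-y).
\]

\noindent\textbf{(L)} There is $\beta\in(0,1)$ with the following property. If $R\le1$ and $w$ is a weak solution of $w_t=\nabla\cdot(a\nabla w)+f$ in $Z_R(s,y)$, with zero flux on $\partial Q$, then for $r^2\le\frac23R^2$
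\[
\osc_{Z_r(s,y)}w+[\nabla w]_r(s,y)\le C\Big(\frac rR\Big)^\beta\Big(\sup_{Z_R(s,y)}|w|+R^2\sup_{Z_R(s,y)}|f|\Big).
\]

For (G) see \cite{AT,CK}. Statement (L) is the De Giorgi--Nash estimate \cite[Ch.~III]{LSU} combined with Caccioppoli's inequality. At the boundary one flattens $\partial Q$ and reflects evenly.

By (G) and density, $S(t)f\to f$ as $t\to0$, \emph{uniformly with respect to $a$}. This holds in $L^p$ for $f\in L^p(Q)$, $1\le p<\infty$, and in the supremum norm for $f\in C(\overline Q)$. Together, (G) and (L) give
\begin{equation}\label{smooth}
\|S(t)f\|_{C^\theta(\overline Q)}\le Ct^{-\frac\theta2-\frac d{2p}}\|f\|_p,\qquad 0<t\le1,\quad0<\theta\le\beta,\quad1\le p\le\infty .
\end{equation}

Fix admissible data and $T\le1$. Let $X_T$ and $Y_T$ be the spaces defined by the norms
\[
\|u\|_{X_T}=\sup_{(0,T]\times Q}\frac{|u|}m,\qquad
\|F\|_{Y_T}=\sup\Big\{\Big(\frac{\sqrt s}r\Big)^\beta[F]_r(s,y):\ 0<s\le T,\ y\in Q,\ r^2\le\frac s2\Big\}.
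\]
Define
\begin{align*}
\mathcal V(v_0,u)(t)&=e^{-\gamma t}S_v(t)v_0+\alpha\int_0^te^{-\gamma(t-s)}S_v(t-s)u(s)\,ds,\\
\mathcal B(F)(t,x)&=\int_0^t\!\!\int_Q\nabla_yG_u(t-s,x,y)\cdot F(s,y)\,dy\,ds .
\end{align*}

\begin{lemma}\label{key}
Let $u\in X_T$ and $F\in Y_T$. Then $|\mathcal V(0,u)|\le C\|u\|_{X_T}\,t\,m$ and
\begin{equation}\label{Vest}
\|\nabla\mathcal V(v_0,u)\|_{Y_T}\le C(1+\|u\|_{X_T})\delta(T),\qquad
\|\nabla\mathcal V(0,u)\|_{Y_T}\le C\|u\|_{X_T}\delta(T).
\end{equation}
Moreover, for $0<h\le t\le T$ and $x\in Q$,
\begin{equation}\label{Best}
\int_{t-h}^t\int_Q|\nabla_yG_u(t-s,x,y)|\,|uF|(s,y)\,dy\,ds\le C\Big(\frac ht\Big)^{\beta/2}\|u\|_{X_T}\|F\|_{Y_T}\,m(t,x).
\end{equation}
\end{lemma}

\begin{proof}
The kernel $K_r(x)$ changes by a bounded factor if $r$ is replaced by a comparable number and $x$ is moved by $O(r)$. Also $K_r*K_{r'}=K_{r+r'}$. Hence
\begin{equation}\label{mprop}
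m\le Cm(s,y)\ \text{ on }Z_R(s,y)\text{ if }R^2=\tfrac34s,\qquad K_{\sqrt{t-s}}*m(s,\cdot)\le Cm(t,\cdot)\ \text{ for }0<s<t.
\end{equation}
The bound for $\mathcal V(0,u)$ follows from (G) and the second inequality.

The function $z=e^{\gamma t}\mathcal V(v_0,u)$ solves $z_t=\nabla\cdot(D_v\nabla z)+f$ for $t>0$, where $f=\alpha e^{\gamma t}u$. Since $S_v(t)$ preserves constants, on $Z_R(s,y)$ with $R^2=\frac34s$ we have, for every $c\in\R$,
\[
|z-c|+R^2|f|\le C\int_QK_{\sqrt s}(y-y')|v_0(y')-c|\,dy'+C\|u\|_{X_T}\,s\,m(s,y).
\]
Applying (L) to $z-c$ and minimizing over $c$ gives \eqref{Vest}.

For \eqref{Best}, normalize $\|u\|_{X_T}=\|F\|_{Y_T}=1$ and put $g(s,y)=\nabla_yG_u(t-s,x,y)$. Consider an interval $(s-r^2,s)$ with $r^2\le\min(s/2,t-s)$. The function $G_u(\cdot,x,\cdot)$ solves the equation with matrix $D_u^T$. We apply (L) to it at the top time $s'=t-s+r^2\in[t-s,2(t-s)]$, with $R^2=\frac34s'$. Using (G) and \eqref{mprop}, we get
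\[
[g]_r(s,y)\le C\Big(\frac r{\sqrt{t-s}}\Big)^\beta K_{\sqrt{t-s}}(x-y),\qquad
[uF]_r(s,y)\le C\Big(\frac r{\sqrt s}\Big)^\beta m(s,y).
\]
Since $|Q\cap B_r(y)|\ge cr^d$ for $y\in Q$, Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{mprop} yield
\begin{equation}\label{slab}
\int_{s-r^2}^s\int_Q|g||uF|\le C\int_Q[g]_r(s,y)\,[uF]_r(s,y)\,dy\le C\Big(\frac{r^2}{\sqrt{s(t-s)}}\Big)^\beta m(t,x).
\end{equation}
Split $(0,t)$ into the intervals $(2^{-k-1}t,2^{-k}t)$ and $(t-2^{-k}t,t-2^{-k-1}t)$, $k\ge1$. Each has the required form, with $r^2=2^{-k-1}t$, and contributes at most $C2^{-k\beta/2}m(t,x)$. If $h\le t/2$, only intervals of the second kind with $2^{-k-1}t<h$ meet $(t-h,t)$. Summation proves \eqref{Best}.
\end{proof}

\begin{theorem}\label{wp}
In every medium and for all admissible data, \eqref{KS} has a unique maximal solution, on an interval $(0,T_{\max})$. It is nonnegative and continuous on $(0,T_{\max})\times\overline Q$, and $\int_Qu(t)=u_0(\overline Q)$. There are constants $\delta_0\in(0,1)$ and $C$ for which the following hold.
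\begin{enumerate}
\item[(i)] If $\delta(T)\le\delta_0$, then $T_{\max}>T$, and for $0<t\le T$ we have $u\le Cm$ and
\begin{equation}\label{near0}
|u(t)-S_u(t)u_0|\le C\delta(t)m(t,\cdot),\qquad
\|v(t)-e^{-\gamma t}S_v(t)v_0\|_\infty+\|\nabla v\|_{Y_t}\le C\delta(t).
\end{equation}
\item[(ii)] In that case, for $0<\sigma<T$, the norms of $u$ and $v$ in $C^{\beta/4}([\sigma,T]\times\overline Q)$ and $L^2(\sigma,T;H^1(Q))$ are bounded by a constant depending in addition only on $\sigma$ and on a bound for $\|v_0\|_1$.
\item[(iii)] If $T_{\max}<\infty$, then $\limsup_{t\uparrow T_{\max}}\|u(t)\|_p=\infty$ for every $p\ge1$ with $p>d/2$. In particular $T_{\max}=\infty$ if $d=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.} Put $\Psi(u)=S_u(\cdot)u_0+\mathcal B(u\chi\nabla\mathcal V(v_0,u))$. By (G), $\|S_u(\cdot)u_0\|_{X_T}\le C_0$. If $u,u'$ have norm at most $N$ in $X_T$, Lemma~\ref{key} gives
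\begin{equation}\label{contr}
\begin{aligned}
\|\Psi(u)-S_u(\cdot)u_0\|_{X_T}&\le CN(1+N)\delta(T),\\
\|\Psi(u)-\Psi(u')\|_{X_T}&\le C(1+N)\delta(T)\|u-u'\|_{X_T}.
\end{aligned}
\end{equation}
Note that $T\le\delta(T)$. For small $\delta_0$, the map $\Psi$ is a contraction of the ball of radius $2C_0$. Let $u$ be its fixed point and $v=\mathcal V(v_0,u)$. Lemma~\ref{key} on $(0,t]$ gives \eqref{near0}. As $\|m(t,\cdot)\|_1$ is bounded, the initial data are attained.

For $s>0$, the semigroup property turns the two integral equations into Duhamel formulas starting at time $s$; all integrals converge absolutely by \eqref{Best}. On $(s,T)$ the functions $u,v$ are bounded and $u\chi\nabla v\in L^2$. These formulas therefore represent the energy solutions of the corresponding linear problems, and $(u,v)$ is a solution. The test function $1$ gives conservation of mass.

\emph{Positivity.} Let $F=\chi\nabla v$ and $F_n=F\,\mathbf 1_{\{|F|\le n,\ t>1/n\}}$. For small $\delta_0$ the operators $w\mapsto\mathcal B(wF)$ and $w\mapsto\mathcal B(wF_n)$ have norm at most $\frac12$ on $X_T$. Thus $w_n=S_u(\cdot)u_0+\mathcal B(w_nF_n)$ is solved by a Neumann series. By \eqref{Best} and dominated convergence, its terms converge pointwise to those of the series for $u$. Hence $w_n\to u$ pointwise. For $t\le1/n$ we have $w_n=S_u(t)u_0\ge0$. Afterwards $w_n$ solves a linear equation with bounded drift, and testing with its negative part gives $w_n\ge0$. So $u\ge0$, and then $v\ge0$.

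\emph{Proof of (ii).} Away from $t=0$, both functions are bounded in terms of the stated quantities, by (G), \eqref{near0} and $m\le\delta_0/t$. Estimate (L) gives the H\"older bound for $v$, and the energy inequalities give the $L^2H^1$ bounds. By \eqref{Best},
\[
\|u(t)-S_u(h)u(t-h)\|_\infty\le C_\sigma h^{\beta/2}\qquad\text{for }t\ge\sigma/2,\ h\le t/2 .
\]
Taking $h=|x-x'|$ and using \eqref{smooth} gives $|u(t,x)-u(t,x')|\le C_\sigma|x-x'|^{\beta/2}$. By (G), it follows that $\|S_u(h)u(t-h)-u(t-h)\|_\infty\le C_\sigma h^{\beta/4}$ for $t\ge\sigma$. This gives the H\"older bound in time.

\emph{Uniqueness.} Let $(u,v)$ be any solution, and let $s\to0$ in its Duhamel formulas from time $s$. The second equation gives $v=\mathcal V(v_0,u)$, so $\nabla v\in Y_T$ for small $T$. The first then gives $u=\Psi(u)$, by \eqref{Best} and the continuity of $G_u$. By \eqref{contr}, two solutions agree on a short interval.

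At any positive time $u$ is bounded and, by (L), $v$ is continuous. The state of a nonnegative solution at such a time is therefore admissible. Restarting gives uniqueness on the whole interval, the maximal solution, and $T_{\max}>T$ in (i).

\emph{Proof of (iii).} Suppose that $\|u(t)\|_p$ stays bounded as $t\uparrow T_{\max}<\infty$. Choose $\theta\in(0,\beta]$ with $\theta<2-d/p$. By \eqref{smooth} and Duhamel's formula, $v(t)$ stays bounded in $C^\theta(\overline Q)$. The data $(u(t),v(t))$ then satisfy $\delta(h)\le C'(h+h^{1-d/(2p)}+h^{\theta/2})$, with $C'$ independent of $t$ near $T_{\max}$. By (i) the solution extends beyond $T_{\max}$, a contradiction.
\end{proof}

\section{Stochastic homogenization}\label{s4}

For fixed $x$ and $\xi\in\R^d$, the Lax--Milgram lemma gives unique $p_\xi,q_\xi,r_\xi\in\pot$ such that
\begin{equation}\label{cell}
\widetilde D_u(\xi+p_\xi)\in\sol,\qquad \widetilde D_v(\xi+q_\xi)\in\sol,\qquad \widetilde D_ur_\xi-\widetilde\chi(\xi+q_\xi)\in\sol .
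\end{equation}
The \emph{effective medium} $\ba^*=(D_u^*,\chi^*,D_v^*)$ is defined by
\begin{equation}\label{eff}
D_u^*\xi=\E[\widetilde D_u(\xi+p_\xi)],\qquad D_v^*\xi=\E[\widetilde D_v(\xi+q_\xi)],\qquad \chi^*\xi=\E[\widetilde\chi(\xi+q_\xi)-\widetilde D_ur_\xi].
\end{equation}
It is deterministic, is continuous in $x$, and satisfies \eqref{ell} after enlarging $\Lambda$. If $\widetilde D_v$ does not depend on $\omega$, then $q_\xi=0$ and we recover the formulas of \cite{MP}. The \emph{effective problem} is \eqref{KS} in the medium $\ba^*$.

To a medium we associate the triangular map $\bA(\xi,\eta)=(D_u\xi-\chi\eta,\,D_v\eta)$ on $\R^d\times\R^d$.

\begin{definition}
Media $\ba_n$ \emph{H-converge} to $\ba$ if the following holds along every subsequence and for every open $O\subset Q$. Whenever $W_n\wto W$ in $H^1(O)^2$ and $\nabla\cdot(\bA_n\nabla W_n)$ is precompact in $H^{-1}(O)^2$, we have $\bA_n\nabla W_n\wto\bA\nabla W$ in $L^2(O)$.
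\end{definition}

\begin{lemma}\label{pert}
Let $\ba_n$ H-converge to $\ba$, let $W_n\wto W$ in $H^1(O)^2$, and let $J_n=\bA_n\nabla W_n+R_n\wto J$ in $L^2(O)$. If $\nabla\cdot J_n$ is precompact in $H^{-1}(O)^2$, then
\[
\|J-\bA\nabla W\|_{L^2(O)}\le C\liminf_n\|R_n\|_{L^2(O)} .
\]
\end{lemma}

\begin{proof}
Solve $\nabla\cdot(\bA_n\nabla U_n)=\nabla\cdot R_n$ in $H^1_0(O)^2$, starting with the second component. Then $\|\nabla U_n\|_{L^2}\le C\|R_n\|_{L^2}$. Take a subsequence realizing the lower limit, with $U_n\wto U$. By definition $\bA_n\nabla(W_n+U_n)\wto\bA\nabla(W+U)$. Hence $J-\bA\nabla W$ is the weak limit of $\bA\nabla U+R_n-\bA_n\nabla U_n$, which gives the bound.
\end{proof}

\begin{lemma}\label{Hconv}
Under Assumption~\ref{ass} there is a set $\Omega_0$ of full probability such that, for $\omega\in\Omega_0$, the media $\ba^{\ve_n}$ H-converge to $\ba^*$ along every sequence $\ve_n\to0$.
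\end{lemma}

\begin{proof}
First freeze the slow variable at a point $x_0$. For $\zeta\in\R^{2d}$ there is $\pi\in(\pot)^2$ with $\widetilde\bA^T(\zeta+\pi)\in(\sol)^2$, because this problem is also triangular. Orthogonality and \eqref{cell} show that $\E[\widetilde\bA^T(\zeta+\pi)]=(\bA^*)^T\zeta$. Let $\pi_n(x)=\pi(\T(x/\ve_n)\omega)$. Let $W_n$ be as in the definition, and let $J$ be a weak limit point of $\bA_n\nabla W_n$. The div-curl lemma \cite{MT} and the ergodic theorem, applied to both sides of
\[
\bA_n\nabla W_n\cdot(\zeta+\pi_n)=\nabla W_n\cdot\bA_n^T(\zeta+\pi_n),
\]
give $J=\bA^*(x_0)\nabla W$. Let $\Omega_0$ be a set of full probability on which this argument applies for all $\zeta$ in a basis and all rational $x_0\in Q$.

In the general case, partition $O$, up to a null set, into small open sets $O_j$ containing rational points $x_j$. On $O_j$ the medium differs by at most $\eta$ from the one frozen at $x_j$, where $\eta\to0$ with the mesh. Lemma~\ref{pert} gives
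\[
\sum_j\|J-\bA^*(x_j)\nabla W\|_{L^2(O_j)}^2\le C\eta^2\sup_n\|\nabla W_n\|^2_{L^2(O)} .
\]
Since $\bA^*$ is continuous, $J=\bA^*\nabla W$.
\end{proof}

Let $(u^\ve,v^\ve)$ and $(u,v)$ be the maximal solutions of the microscopic and effective problems, with lifespans $T^\ve=T^\ve(\omega)$ and $T^*$.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold. For every $\omega\in\Omega_0$ and all admissible data,
\[
\liminf_{\ve\to0}T^\ve\ge T^* .
\]
Moreover, for $0<\sigma<\tau<T^*$ the following hold as $\ve\to0$.
\begin{enumerate}
\item[(a)] $(u^\ve,v^\ve)\to(u,v)$ uniformly on $[\sigma,\tau]\times\overline Q$ and weakly in $L^2(\sigma,\tau;H^1(Q))$. Weakly in $L^2((\sigma,\tau)\times Q)$,
\[
D_u^\ve\nabla u^\ve-u^\ve\chi^\ve\nabla v^\ve\wto D_u^*\nabla u-u\chi^*\nabla v,\qquad D_v^\ve\nabla v^\ve\wto D_v^*\nabla v .
\]
\item[(b)] If $u_0,v_0\in C(\overline Q)$, the convergence is uniform on $[0,\tau]\times\overline Q$. If $u_0,v_0\in L^p(Q)$, $1\le p<\infty$, it holds in $C([0,\tau];L^p(Q))$.
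\item[(c)] If $u_0\in L^p(Q)$ with $p\ge2$, $p>d/2$, and $v_0$ is H\"older continuous, the weak convergences in (a) hold with $\sigma=0$.
\item[(d)] If $T^*<\infty$, then $\sup\{\|u^\ve(t)\|_p:\sigma\le t<\min(T^\ve,T^*)\}\to\infty$ for every $p\ge1$ with $p>d/2$.
\end{enumerate}
The lower bound on $T^\ve$, (a) and (b) remain true if the microscopic problem has admissible data $(u_0+f^\ve,v_0+g^\ve)$ with $\|f^\ve\|_\infty+\|g^\ve\|_\infty\to0$.
\end{theorem}

\begin{proof}
Fix $\ve_n\to0$ and use the index $n$ for microscopic quantities, allowing perturbed data.

\emph{Step 1: compactness on a short interval.} Let $\delta(T)\le\delta_0/2$. We have
\[
m_n\le(1+\|f_n\|_\infty)m,\qquad\delta_n(t)\le(1+\|f_n\|_\infty)\delta(t)+\|g_n\|_\infty .
\]
Theorem~\ref{wp} therefore applies on $(0,T]$ for large $n$. Along a subsequence, $(u_n,v_n)$ converges to a pair $(\hat u,\hat v)$, uniformly and weakly in $L^2H^1$ on each $[\sigma,T]$. The fluxes
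\[
J_n^u=D_{u,n}\nabla u_n-u_n\chi_n\nabla v_n,\qquad J_n^v=D_{v,n}\nabla v_n
\]
converge weakly there to some $J^u,J^v$. Clearly $0\le\hat u\le Cm$. The limit attains the data $(u_0,v_0)$, by \eqref{near0} and because the semigroups and their adjoints tend to the identity uniformly in $n$.

\emph{Step 2: identification of the fluxes.} Let $I\subset(\sigma,T)$ be an interval. Integrating the equations over $I$ shows that $\nabla\cdot\int_IJ_n^u\,dt$ and $\nabla\cdot\int_IJ_n^v\,dt$ are bounded in $L^2(Q)$. They are thus precompact in $H^{-1}(O)$ for every open $O\subset Q$.

Let $V_n=\int_Iv_n\,dt$, and let $U_n\in H_0^1(Q)$ solve $\nabla\cdot(D_{u,n}\nabla U_n-\chi_n\nabla V_n)=0$. Lemma~\ref{Hconv}, applied to a weakly convergent subsequence of $(U_n,V_n)$, gives $\int_IJ^v\,dt=D_v^*\int_I\nabla\hat v\,dt$. Since $I$ is arbitrary, $J^v=D_v^*\nabla\hat v$.

Next let $\eta>0$. Partition $(\sigma,T)\times Q$ by a grid so fine that on each cell $I\times O$ we have $|u_n-k|\le\eta$ for some constant $k$ and all large $n$. Apply Lemma~\ref{pert} with
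\[
W_n=\Big(\int_Iu_n\,dt,\ k\int_Iv_n\,dt\Big),\qquad R_n=\Big(-\int_I(u_n-k)\chi_n\nabla v_n\,dt,\ 0\Big),
\]
so that $J_n=(\int_IJ_n^u\,dt,\,k\int_IJ_n^v\,dt)$. Put $H=J^u-D_u^*\nabla\hat u+\hat u\chi^*\nabla\hat v$. Since also $|\hat u-k|\le\eta$ on the cell, we obtain
\[
\frac1{|I|}\Big\|\int_IH\,dt\Big\|_{L^2(O)}^2\le C\eta^2\liminf_n\|\nabla v_n\|^2_{L^2(I\times O)} .
\]
Sum over the cells. The right side is $O(\eta^2)$, and the left side tends to $\|H\|^2_{L^2}$ as the mesh tends to zero. Hence $H=0$.

We can now pass to the limit in the weak formulation, which includes the boundary conditions. Thus $(\hat u,\hat v)$ solves the effective problem. By uniqueness it equals $(u,v)$, and the whole sequence converges.

\emph{Step 3: continuation.} Let $T<\tau<T^*$. The effective solution is uniformly continuous on $[T/2,\tau]\times\overline Q$. So there is $h>0$ such that all the data $(u(t),v(t))$, $t\in[T/2,\tau]$, satisfy $\delta(h)\le\delta_0/2$. Let $t_j=(T+jh)/2$. Suppose that $t_j\le\tau$ and that $(u_n,v_n)(t_j)\to(u,v)(t_j)$ uniformly, as is the case for $j=0$. Steps 1 and 2, restarted at $t_j$, show that $(u_n,v_n)$ exists beyond $t_j+h$ for large $n$ and that (a) holds on compact subintervals of $(t_j,t_j+h]$. In particular there is uniform convergence at $t_{j+1}$. Finitely many steps prove (a) and the lower bound on the lifespans.

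\emph{Step 4: the remaining assertions.} By \eqref{near0},
\[
\|u_n(t)-u_0\|_p\le\|S_{u,n}(t)u_0-u_0\|_p+C\|f_n\|_\infty+C\delta_n(t)\|m_n(t,\cdot)\|_p .
\]
An analogous bound holds for $v_n$ and for the effective solution. In the cases listed in (b), $\limsup_n\sup_{t\le\sigma}$ of the right side tends to zero with $\sigma$. Together with (a), this proves (b).

For the data in (c), $\delta(s)\le C's^\theta$ for some $\theta>0$, and $\|m(s,\cdot)\|_2\le C'$. Averaging as in \eqref{slab}, with $r^2=s/2$, gives for small $s$
\[
\int_{s/2}^s\int_Qu_n^2|\nabla v_n|^2\le C\|m(s,\cdot)\|_2^2\,\delta(s)^2 .
\]
Summing over dyadic $s$ bounds $u_n\chi_n\nabla v_n$ in $L^2((0,T)\times Q)$. The energy inequalities then bound $u_n$ and $v_n$ in $L^2(0,T;H^1(Q))$, and (c) follows. Finally, (d) follows from (a) and Theorem~\ref{wp}(iii) for the effective medium.
\end{proof}

\begin{rem*}
Theorem~\ref{main} contains the homogenization theorem of \cite{MP}. The solutions constructed there have drift in $L^\infty(0,\tau;L^6(Q))$ with $6>d$, so Gaussian upper bounds \cite{Ar} for the first equation give Definition~\ref{defsol}(ii). Their $\ve$-independent bounds and (d) imply $T^*=\infty$, and (b) and (c) apply to their data. Note also that randomness entered our proof only through Lemma~\ref{Hconv}. The theorem holds for every H-convergent sequence of media.
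\end{rem*}

\section{Global existence and the effective critical mass}\label{s5}

If $T^*=\infty$, Theorem~\ref{main} gives $T^\ve\to\infty$. When the effective solution approaches an attracting set, more is true. Let $\mathcal X_M$ be the set of pairs of nonnegative continuous functions on $\overline Q$ whose first component has mass $M$. We give it the supremum norm.

\begin{theorem}\label{long}
Let Assumption~\ref{ass} hold and let $\omega\in\Omega_0$. Let $\mathcal C\subset\mathcal X_M$ be bounded. Suppose that, for some $\eta_0>0$, every effective solution starting in $\mathcal X_M$ within distance $\eta_0$ of $\mathcal C$ is global and its distance to $\mathcal C$ tends to zero. Consider admissible data of mass $M$ for which $T^*=\infty$ and $\dist((u,v)(t),\mathcal C)\to0$.

Then, for each $\sigma>0$ and all small $\ve$, we have $T^\ve=\infty$ and $(u^\ve,v^\ve)$ is bounded on $[\sigma,\infty)\times\overline Q$ independently of $\ve$. If $\mathcal C$ is a single steady state which is Lyapunov stable in $\mathcal X_M$, then $(u^\ve,v^\ve)\to(u,v)$ uniformly on $[\sigma,\infty)\times\overline Q$.
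\end{theorem}

\begin{proof}
Let $R=1+\sup_{y\in\mathcal C}\|y\|_\infty$. Suppose that a solution, in any medium, is bounded by $R$ on $[t-1,t]$. By (L), its second component has a fixed modulus of continuity on $[t-\frac12,t]$. Theorem~\ref{wp}(ii), applied from a time $t-h(R)$, then bounds its $C^{\beta/4}$ norm at time $t$ by some $R'=R'(R)$. For $0<\eta\le\min(\eta_0,1)$ consider the compact set
\[
\mathcal K=\{y\in\mathcal X_M:\ \dist(y,\mathcal C)\le\eta,\ \|y\|_{C^{\beta/4}}\le R'\}.
\]
For $y\in\mathcal K$, choose $t_y\ge2$ such that the effective solution from $y$ is within $\eta/2$ of $\mathcal C$ on $[t_y-1,t_y]$. By the last assertion of Theorem~\ref{main}, there are a neighborhood $\mathcal U_y$ of $y$ in $\mathcal X_M$ and $\ve_y>0$ with the following property. For $\ve<\ve_y$, every microscopic solution starting in $\mathcal U_y$ exists on $[0,t_y]$ and stays within $\eta/2$ of the effective solution from $y$. By the choice of $R'$, it lies in $\mathcal K$ at time $t_y$.

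Finitely many $\mathcal U_y$ cover $\mathcal K$. For small $\ve$, every microscopic solution starting in $\mathcal K$ therefore returns to $\mathcal K$ after a time at least $2$, and obeys a fixed bound in between. By iteration it is global and bounded. Now choose $t_*>\sigma+1$ such that $\dist((u,v)(t),\mathcal C)\le\eta/2$ for $t\ge t_*-1$. Theorem~\ref{main}(a) shows that $(u^\ve,v^\ve)(t_*)\in\mathcal K$ for small $\ve$. This proves the first claim.

If $\mathcal C$ is a stable steady state, all effective solutions starting in $\mathcal K$ stay within some $\eta'$ of it, where $\eta'\to0$ with $\eta$. Then $\|(u^\ve,v^\ve)(t)-(u,v)(t)\|_\infty\le\eta'+\eta$ for $t\ge t_*$ and small $\ve$. On $[\sigma,t_*]$ we use Theorem~\ref{main}(a), and then let $\eta\to0$.
\end{proof}

\begin{corollary}\label{crit}
Let $Q\subset\R^2$ be smooth and let Assumption~\ref{ass} hold. Suppose that $D_u^*,\chi^*,D_v^*$ are positive scalar constants. For $\omega\in\Omega_0$ and all admissible data of mass
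\[
0<M<M_*:=\frac{4\pi D_u^*D_v^*}{\alpha\chi^*},
\]
we have $T^*=\infty$, and $T^\ve=\infty$ for small $\ve$. For each $\sigma>0$ these microscopic solutions are bounded on $[\sigma,\infty)\times\overline Q$ independently of $\ve$.
\end{corollary}

\begin{proof}
Effective solutions are classical for $t>0$. After rescaling they solve $u_t=\Delta u-\nabla\cdot(u\nabla v)$, $b\,v_t=\Delta v-cv+u$ with $b,c>0$, and $M_*$ becomes $4\pi$. We use three known facts. Solutions of mass below $4\pi$ are global and bounded \cite{GZ,NSY}. Bounded solutions approach the set of steady states of the same mass \cite{GZ,FLP}. The steady states of a given mass $M\notin4\pi\mathbb N$ form a bounded set in $C(\overline Q)^2$ \cite{SS}. So Theorem~\ref{long} applies, with $\mathcal C$ the set of steady states of mass $M$.
\end{proof}

The constant $M_*$ is sharp. For simply connected $Q$ and every $M>M_*$ that is not an integer multiple of $M_*$, some effective solution of mass $M$ is unbounded \cite{HW}. By Theorem~\ref{main}, the corresponding microscopic solutions obey no uniform bound.

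\section{Blow-up times need not converge}\label{s6}

We now take $d=2$, $D_v=\Id$, and $\Omega=\mathbb T^2$ with $\T(x)\omega=\omega+x$. The cell diffusivity $D$ and the sensitivity $\chi$ are smooth, positive, periodic scalar functions. This is within the setting of \cite{MP}.

\begin{lemma}\label{design}
For every $\kappa>0$ and every real $2\times2$ matrix $X$, there are smooth functions $D$ and $\chi$ on $\mathbb T^2$ with $0<\chi\le\kappa D$, $D_u^*=\Id$ and $\chi^*=X$.
\end{lemma}

In particular, a medium that is attractive at every point can be effectively repulsive.

\begin{proof}
Write $j_i=D(e_i+p_{e_i})$. If $\chi=kD$, orthogonality in \eqref{cell} gives
\begin{equation}\label{chiform}
\chi^*_{il}=\int_{\mathbb T^2}(\chi e_l-Dr_{e_l})\cdot(e_i+p_{e_i})=\int_{\mathbb T^2}k\,j_i\cdot e_l .
\end{equation}
We make the currents $j_i$ follow long winding channels.

Let $|\cdot|_1$ denote the sum of the absolute values of the entries, and fix $L>1+|X|_1/\kappa$. In the horizontal circle through the origin, replace two short segments near $\pm(\frac14,0)$ by long zigzags confined to small squares. This can be done so that the result is a simple closed polygon $\Gamma_1=-\Gamma_1$ whose edges are parallel to the axes, and whose edges pointing in each of the four directions have total length greater than $L$. Let $\Gamma_2$ be its rotation by $\pi/2$. The two curves meet only at the origin.

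Let $\nu$ be arclength on $\Gamma_1\cup\Gamma_2$. Let $\mu_i$ be the unit tangent times arclength on $\Gamma_i$, oriented so that $\mu_i(\mathbb T^2)=e_i$. These vector measures are divergence-free. With a nonnegative radial mollifier $\varphi_\rho$, put
\[
D_\rho=\rho+\varphi_\rho*\nu .
\]
The effective diffusivity of $D_\rho$ is symmetric and commutes with the rotation, so it equals $d_\rho\Id$ for some $d_\rho>0$. Its currents satisfy $\int j_i=d_\rho e_i$ and $\int|j_i|^2/D_\rho=d_\rho$. The field $b=\varphi_\rho*\mu_i$ is divergence-free, has mean $e_i$, and satisfies $|b|\le D_\rho$. Hence
\[
1=\int b\cdot(e_i+p_{e_i})\le\Big(d_\rho\int D_\rho\Big)^{1/2},
\]
and $d_\rho$ is bounded below as $\rho\to0$.

For continuous $f$ we have $|\int f\cdot j_i|/d_\rho\le d_\rho^{-1/2}(\int|f|^2D_\rho)^{1/2}$. Thus $j_i/d_\rho$ is bounded in $L^1$, and every weak-$*$ limit point has the form $h\nu$ with $h\in L^2(\nu)^2$. This measure is divergence-free and has total value $e_i$. Near an open edge, let $s$ and $z$ be the coordinates along and across it. Testing with $z\psi(s)$ shows that $h$ is tangential, and testing with $\psi(s)$ shows that it is constant on the edge. The current is also conserved at each corner other than the origin. So $h\nu=c_1\mu_1+c_2\mu_2$, and its total value forces $h\nu=\mu_i$. By \eqref{chiform}, for each smooth $k$,
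\[
\frac{\chi^*_{il}}{d_\rho}\longrightarrow\int k\,e_l\cdot d\mu_i\qquad\text{as }\rho\to0 .
\]

Choose a smooth $k$, $0<k<1$, close in $L^1(\nu)$ to a suitable multiple of the indicator of the edges of $\Gamma_i$ pointing in the direction $\pm e_l$. The limiting matrix is then as close as we wish to $\pm L\,e_i\otimes e_l$. For small $\rho$, the convex set
\[
\{\chi^*/d_\rho:\ \chi=kD_\rho,\ k\text{ smooth},\ 0<k<1\}
\]
therefore contains a point within $|\cdot|_1$-distance $1$ of each of these eight matrices. Comparing support functions, the convex hull of those eight points contains the ball $|\cdot|_1\le L-1$. In particular some $k$ gives $\chi^*/d_\rho=X/\kappa$. Take $D=D_\rho/d_\rho$ and $\chi=\kappa kD$.
\end{proof}

\begin{theorem}\label{counter}
Let $Q$ be the unit disc, $\alpha=\gamma=1$ and $D_v=\Id$. For every $M>0$ there are smooth positive periodic functions $D,\chi$ such that the effective system is
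\begin{equation}\label{classical}
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v_t=\Delta v-v+u,
\end{equation}
while $T^\ve=\infty$ for every $\ve>0$, every $\omega$, and all admissible data of mass at most $M$. In particular, there are such a medium and smooth data for which
\[
T^*<\infty\qquad\text{and}\qquad T^\ve=\infty\quad\text{for all }\ve>0 .
\]
\end{theorem}

\begin{proof}
Let $C_Q$ be a constant in the Sobolev inequality $\|f\|_2\le C_Q(\|\nabla f\|_1+\|f\|_1)$. Apply Lemma~\ref{design} with $X=\Id$ and $\kappa=(6C_Q^2M)^{-1}$. Fix $\ve$ and $\omega$ and drop them from the notation. In this proof $C$ may depend on $M$ and on the coefficients, including $\ve$. We use a weighted form of the classical small-mass entropy estimate; compare \cite{JL}.

We may assume that the mass is positive. For $t>0$ the solution is smooth, $u>0$, and $\partial_nu=\partial_nv=0$. Put
\[
\mathcal I=\int_QD\frac{|\nabla u|^2}u,\qquad N^2=\int_QDu^2,\qquad H^2=\int_QD|\Delta v|^2,\qquad g=\|\nabla v\|_2 .
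\]
The Sobolev inequality for $\sqrt D\,u$ gives $N\le C_Q\sqrt{M\mathcal I}+C$, so $3\kappa N^2\le\mathcal I+C$. Integrating by parts and using $\chi\le\kappa D$, we find
\begin{align*}
\frac d{dt}\int_Qu\log u&=-\mathcal I-\int_Qu\,(\chi\Delta v+\nabla\chi\cdot\nabla v)\le-\mathcal I+\kappa NH+CNg,\\
\frac12\frac d{dt}\int_QD|\nabla v|^2&\le-\int_Q(D\Delta v+\nabla D\cdot\nabla v)(\Delta v+u)\le-H^2+NH+Cg(H+N).
\end{align*}
By Young's inequality, $\mathcal E=\int_Qu\log u+\frac\kappa2\int_QD|\nabla v|^2$ satisfies
\[
\mathcal E'+\frac\kappa4H^2\le-\mathcal I+3\kappa N^2+Cg^2\le C(1+g^2).
\]
Suppose that $T^\ve<\infty$ and fix $\sigma\in(0,T^\ve)$. Since $g^2\le C(\mathcal E+C)$, Gronwall's lemma shows that $g$ is bounded and $H^2$ is integrable on $(\sigma,T^\ve)$. Elliptic regularity and the inequality $\|f\|_4^2\le C\|f\|_2\|f\|_{H^1}$ give $\nabla v\in L^4((\sigma,T^\ve)\times Q)$. Testing the first equation with $u$ and using the same inequality yields
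\[
\frac d{dt}\|u\|_2^2\le C(1+\|\nabla v\|_4^4)\|u\|_2^2 .
\]
So $\|u(t)\|_2$ stays bounded, contrary to Theorem~\ref{wp}(iii). Hence $T^\ve=\infty$.

Herrero and Vel\'azquez \cite{HV} constructed a nonnegative radial classical solution of \eqref{classical} in the disc, with Neumann conditions, which forms a Dirac mass in finite time. Taking its state at a positive time as initial data, and $M$ equal to its mass, proves the last assertion.
\end{proof}

\begin{rem*}
The example extends to every $d\ge3$: take the domain $Q\times(0,1)^{d-2}$, with coefficients and data independent of the additional variables. The constant medium $D=\chi=1$ has the same effective system \eqref{classical}, and for it $T^\ve=T^*$. Thus the effective system does not even determine whether the microscopic solutions exist after $T^*$.
\end{rem*}

\end{document}
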